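\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\head}[1]{\smallskip\noindent{\em #1.}}
\newcommand{\env}{\mathit{env}}
\newcommand{\suc}{\mathit{succ}}
\newcommand{\wK}{\widehat{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\go}{\mathsf{go}}
\newcommand{\none}{\mathsf{none}}

\title{The Decidable Architectures for Randomized Distributed Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study synchronous distributed synthesis where some processes may randomize,
independently of one another, and an $\omega$-regular specification must hold
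with probability~1 against an adversarial environment. For deterministic
processes, the architectures with a decidable synthesis problem have been known
since 2005. We characterize them for randomized finite-state strategies. Each
process has a \emph{closed view}, the set of variables that it can see or
compute, and the problem is decidable if and only if the closed views are
linearly ordered by inclusion. With $k$ distinct closed views it is in
$k$-EXPTIME. In particular, synthesis for a pipeline is undecidable as soon as a
process other than the first may randomize. For B\"uchi specifications our
algorithm also decides the existence of infinite-memory strategies.
\end{abstract}

\section{Introduction}

\noindent{\em Distributed synthesis.}
An architecture describes which variables are read and written by each process
of a system. Given an $\omega$-regular specification, distributed synthesis asks
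for one program per process such that the specification holds whatever the
environment does. Pnueli and Rosner~\cite{PR90} showed that the problem is
undecidable in general and decidable for pipelines, and Kupferman and
Vardi~\cite{KV01} extended decidability to rings and two-way chains. Finkbeiner
and Schewe~\cite{FS05} found the exact border. The problem is decidable if and
only if the architecture has no \emph{information fork}, that is, no two
processes each of which can learn something from the environment that remains
unknown to the other.

\head{Randomized processes}
These results concern deterministic programs. Many distributed algorithms toss
coins and are correct only with probability~1~\cite{LR81,Ben83}. Coins add power
in the synchronous model too. Suppose a process must infinitely often match a
bit that the environment chooses in the same round. Every deterministic program
fails, while a fair coin succeeds almost surely. We ask for which architectures
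randomized programs can be synthesized.

\head{Two obstacles}
The deterministic theory does not carry over, for two reasons. First, it relies
on tree automata, and almost-sure satisfaction is not a regular property of
strategies. With random transitions and unrestricted memory, almost-sure
synthesis is undecidable even for one blind process~\cite{BBG08}, so one asks
for finite-state programs. Second, in the algorithms for pipelines each process
simulates the processes downstream, which it cannot do if they toss coins. This
failure does not by itself give undecidability, because coins are optional: a
set of correct executions has no direct way to say that an output is random.

\head{Previous results}
For a single player with partial observation, the existence of a finite-memory
almost-sure winning strategy for a parity objective was shown decidable by Nain
and Vardi~\cite{NV13}, and EXPTIME-complete by Chatterjee, Doyen, Nain and
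Vardi~\cite{CDNV14}. The closest work on several processes is due to Schewe, who
treats probabilistic \emph{environments}~\cite{Sch06,Sch08} and extends the fork
criterion to \emph{nondeterministic} processes under branching-time
specifications~\cite{Sch08}. Such specifications can demand branching outright.
Brice et al.~\cite{BHMST26} study teams whose members randomize independently,
for reachability games in which everyone sees the state. We know of no earlier
classification of architectures for randomized processes.

\head{Our contributions}
We allow any mixture of deterministic and randomized processes. A \emph{source}
is a variable written by the environment or by a randomized process. The
\emph{closed view} of a process consists of the variables that it sees, together
with those that no source can influence without being seen by it. An
architecture is \emph{hierarchical} if its closed views are linearly ordered by
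inclusion. We prove the following.
\begin{enumerate}
\item Almost-sure synthesis of finite-state strategies for parity specifications
is decidable if and only if the architecture is hierarchical. With $k$ distinct
closed views it is in $k$-EXPTIME, and $k$-fold exponential memory suffices
(Theorem~\ref{thm:main}).
\item For B\"uchi specifications on hierarchical architectures, finite-state
strategies are as powerful as arbitrary ones (Theorem~\ref{thm:decide}). On all
other architectures with an environment variable that no process reads, even
reachability is undecidable, whatever memory is allowed
(Theorem~\ref{thm:reach}).
\end{enumerate}
For example, pipelines are the basic decidable case for deterministic processes,
yet a pipeline of two processes is undecidable if the second one may randomize.
Decidability returns if the first process reads the output of the second.

\head{Technical contribution}
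Our algorithm is built on the main idea of~\cite{CDNV14}. There, the gadget
of~\cite{CJH03} replaces each random move by a short contest between the
adversary and a perfectly informed helper, and the two contestants become the
conjunctions and disjunctions of an alternating tree automaton. We apply the
gadget to the joint random choice of the processes themselves. It reveals
nothing to them, so it leaves the hierarchy of views intact, and the processes
can then be eliminated one level at a time as in~\cite{KV01}. We analyze the
gadget on infinite arenas, which yields the result on arbitrary strategies. For
undecidability, we construct specifications under which every winning system
must generate all possible words at its randomized sources. The proof uses only
executions in which the environment never checks this, so it works even if all
processes see everything the environment does.

\head{Related works}
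Counting a process that is not deterministic as a source of information follows
Schewe~\cite{Sch08}. Enlarging views by simulation follows~\cite{FS05,BMB18}.
Our analysis of the gadget on infinite arenas is close to the topological
treatment of chance by Carayol and Serre~\cite{CS20}. Questioning two players
separately and comparing their answers is a classical source of
hardness~\cite{PR79,BGIZ02}. For recent work that varies the communication model
instead of the programs, see~\cite{BBFGNS26}.

\head{Summary and discussion}
Table~\ref{tab:summary} collects the results. As in~\cite{CD14}, a finite-state
randomized strategy draws its outputs at random and updates its memory
deterministically. One may also allow \emph{internal coins}, that is, random
memory updates. Our undecidability results and our B\"uchi algorithm cover this
larger class. Parity specifications with internal coins on hierarchical
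architectures are not covered, and we leave that case open.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Strategies & Specification & Hierarchical & Not hierarchical\\
\hline\hline
Deterministic & Parity & Decidable~\cite{FS05} & Undecidable~\cite{FS05}\\
\hline
Randomized, finite-state & Parity & {\bf $k$-EXPTIME} & {\bf Undecidable}\\
\hline
Randomized, any memory & B\"uchi, reachability & {\bf $k$-EXPTIME} & {\bf Undecidable}$^*$\\
\hline
Finite, with internal coins & Parity & Open & {\bf Undecidable}\\
\hline
\end{tabular}
\caption{Almost-sure distributed synthesis, where $k$ is the number of distinct
closed views. Entries in bold are proved here. The starred entry assumes an
environment variable that no process reads.}\label{tab:summary}
\end{table}

\section{Randomized Distributed Synthesis}\label{sec:model}

We proceed in three steps.
\begin{enumerate}
\item We reduce almost-sure winning to sure winning in a game between the
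processes, an adversary and a helper (this section).
\item We solve that game for hierarchical architectures with alternating tree
automata (Section~\ref{sec:decide}).
\item We prove undecidability for all other architectures
(Section~\ref{sec:undecide}).
\end{enumerate}

\subsection{Basic definitions}

\noindent{\em Architectures.}
An \emph{architecture} has a finite set $V$ of variables and a finite nonempty
set of processes, each declared \emph{deterministic} or \emph{randomized}. The
set $V$ is partitioned into nonempty sets $O_\env$ and $O_p$, written by the
environment and by the processes~$p$ respectively. Process $p$ reads a set
$I_p\subseteq V$, and its \emph{view} is $K_p=I_p\cup O_p$. A \emph{source} is a
variable written by the environment or by a randomized process.

\head{Closed views}
The set $H_p$ of variables \emph{hidden} from $p$ is the least subset of
$V\setminus K_p$ that contains
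\begin{itemize}
\item every source outside $K_p$, and
\item every variable outside $K_p$ that is written by a deterministic process
reading a variable of $H_p$.
\end{itemize}
The \emph{closed view} of $p$ is $\wK_p=V\setminus H_p$. The architecture is
\emph{hierarchical} if the closed views are linearly ordered by inclusion. If
all processes are randomized, then $\wK_p=K_p$.

\head{Specifications}
An instance of the synthesis problem gives a finite nonempty domain to each
variable. We write $\Sigma_W$ for the set of valuations of $W\subseteq V$, and
$\Sigma$ for $\Sigma_V$. The restriction of a sequence $h$ of valuations to $W$
is $h|W$. The instance also gives a deterministic parity automaton
$\D=(Q,q_0,\delta,c)$ over $\Sigma$, with an explicit transition table and
priorities $c:Q\to\{0,\dots,d\}$. A play in $\Sigma^\omega$ satisfies $\D$ if
the least priority seen infinitely often is even. The specification is
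\emph{B\"uchi} if $d=1$, and \emph{reachability} if moreover the set of states
of priority~0 is never left. Without loss of generality, the state of $\D$
records the last letter read.

\head{Machines and strategies}
A \emph{machine} for $p$ has a countable set of states and an initial state. In
each round it draws a valuation of $O_p$ from a distribution determined by its
state. It then draws its next state from a distribution determined by its state
and by the valuation of $K_p$ in that round. For a deterministic process all
these distributions are Dirac. A \emph{finite-state strategy} is a finite machine
whose state updates are deterministic. A \emph{profile} consists of one machine
per process, and different machines draw independently.

The environment chooses a valuation of $O_\env$ simultaneously with the
processes. It may randomize, and it knows all earlier valuations and the states
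of the machines. A \emph{global state} consists of the states of the machines
and of $\D$. A profile defines a Markov decision process (MDP) on global states,
whose actions are the choices of the environment. The profile \emph{wins almost
surely} if $\D$ is satisfied with probability~1 against every environment. The
\emph{synthesis problem} of an architecture asks whether a given instance has
such a profile of finite-state strategies.

\head{Support trees}
A history $h\in\Sigma^*$ is \emph{possible} from a global state if it has
positive probability against some environment. We use the following
\emph{product property}. If the environment plays its part of $h$, then the
probability of $h$ is a product with one factor per process, and the factor of
$p$ depends only on the starting state of its machine and on $h|K_p$.

A \emph{support tree} for $p$ is a map $t_p$ from $\Sigma_{K_p}^*$ to nonempty
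subsets of $\Sigma_{O_p}$, with singleton values if $p$ is deterministic. Every
machine has a support tree, where $t_p(u)$ is the set of outputs that have
positive probability after $u$. (If the machine cannot produce $u$, any
admissible value will do.) A tree is \emph{regular} if it is generated by a
finite Moore machine. A finite-state strategy has a regular support tree.
Conversely, a regular support tree yields a finite-state strategy by drawing
uniformly from each support.

\subsection{Reduction to three-player games}

\noindent{\em Arenas and traps.}
An \emph{arena} has a countable set of states, an initial state $s_0$, a finite
nonempty set of actions, a priority $c(s)\in\{0,\dots,d\}$ for each state $s$,
and a finite nonempty set $\suc(s,e)$ of successors for each state $s$ and
action $e$. A finite MDP defines an arena by forgetting the probabilities. An
action $e$ \emph{stays in} a set $X$ at $s$ if $\suc(s,e)\subseteq X$. For odd
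$\ell$, an \emph{$\ell$-trap} is a nonempty set $X$ such that, for each $s\in X$,
\begin{itemize}
\item $c(s)\ge\ell$ and some action stays in $X$ at $s$, and
\item a state of priority $\ell$ is reachable from $s$ by actions that stay in $X$.
\end{itemize}
A \emph{trap} is an $\ell$-trap for some odd $\ell$. It is reachable if one of
its states is.

\begin{lemma}\label{lem:mdp}
In a finite MDP, the parity condition holds almost surely from $s$ under all
strategies if and only if no trap is reachable from $s$.
\end{lemma}

\begin{proof}
A reachable $\ell$-trap can be entered with positive probability. Choosing
uniformly among the staying actions from then on makes $\ell$ the least priority
seen infinitely often, almost surely. Conversely, under every strategy the
states and actions seen infinitely often almost surely form an end component,
that is, a strongly connected sub-MDP closed under the successors of its
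actions~\cite{CY95,dA97}. An end component whose least priority is odd is a trap.
\end{proof}

\head{The gadget}
The \emph{gadget game} of an arena is played from $s_0$ by the adversary,
player~2, and the helper, player~3. A round at state $s$ goes as
follows~\cite{CJH03,CDNV14}.
\begin{enumerate}
\item Player~2 chooses an action $e$ and an even \emph{bid} $b$ with
$0\le b\le c(s)+1$.
\item Player~3 chooses a priority $\ell\in\{b-1,b\}$ with $0\le\ell\le c(s)$.
\item The next state is chosen in $\suc(s,e)$, by player~2 if $\ell$ is even and
by player~3 if $\ell$ is odd.
\end{enumerate}
Player~3 wins if the least priority chosen infinitely often is even. This is a
parity game, so one of the players has a positional winning
strategy~\cite{EJ91}.

\head{The key lemma}
The next lemma does not mention probabilities and holds for infinite arenas.

\begin{lemma}\label{lem:gadget}
Player~3 wins the gadget game if and only if no trap is reachable from $s_0$.
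\end{lemma}

\begin{proof}
\emph{Part 1: a reachable trap lets player~2 win.}
Let $X$ be a reachable $\ell$-trap. By bidding~0, player~2 controls the
successor, so he can lead the play into $X$. From then on he bids $\ell+1$ and
uses only staying actions. At a state of priority above $\ell$, he takes the
first action of a shortest path of staying actions to priority $\ell$. If he is
given the choice of the successor, he follows that path. All chosen priorities
are $\ell$ or $\ell+1$. Each choice of $\ell+1$ shortens the distance to a state
of priority $\ell$, and at such a state player~3 must choose $\ell$. Thus $\ell$
is chosen infinitely often.

\smallskip\noindent\emph{Part 2: if player~2 wins, a trap is reachable.}
Fix a positional winning strategy of player~2, with action $e(s)$ and bid $b(s)$
at $s$. Draw an edge from $s$ to $s'$ if a round consistent with this strategy
can lead from $s$ to $s'$. Player~3 can follow any path of this graph. If
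$b(s)\ge2$, she can choose $b(s)-1$, so the edges from $s$ go to all of
$\suc(s,e(s))$.

Let $R(s)$ be the set of states reachable from $s$ in the graph, including $s$,
and let $\mu(s)$ be the least bid in $R(s)$. Choose $t\in R(s_0)$ with $\mu(t)$
maximal, and put $X=R(t)$ and $b^*=\mu(t)$. By maximality, $\mu(s)=b^*$ for all
$s\in X$. Every $s\in X$ satisfies $c(s)\ge b(s)-1\ge b^*-1$.

We claim that $R(s)$ contains a state of priority $b^*-1$ for every $s\in X$.
Otherwise, for some $s\in X$, all priorities in $R(s)$ are at least $b^*$. Let
player~3 go to $s$ and continue as follows. When the bid is $b^*$, she chooses
$b^*$. When the bid is $b>b^*$, she chooses $b-1>b^*$ and moves closer to a state
with bid $b^*$. Then $b^*$ is the least priority chosen infinitely often, and she
wins, a contradiction.

The claim implies $b^*\ge2$. Hence $e(s)$ stays in $X$ at every $s\in X$, and
$X$ is a reachable $(b^*-1)$-trap.
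\end{proof}

\head{The three-player game}
Player~1 stands for all the processes and chooses a support tree $t_p$ for each
$p$. This defines the \emph{history arena}. Its states are the histories
$h\in\Sigma^*$, starting from the empty one. The priority of $h$ is that of the
state of $\D$ after $h$. The actions are the valuations $e$ of $O_\env$, and
\[
\suc(h,e)=\{\,h\cdot a \;:\; a\in\Sigma,\ a|O_\env=e,\text{ and }
a|O_p\in t_p(h|K_p)\text{ for all }p\,\}.
\]
The trees are \emph{winning} if player~3 wins the gadget game of this arena.

A \emph{covering} is a map $f$ between arenas that preserves the initial state
and the priorities, and satisfies $f(\suc(s,e))=\suc(f(s),e)$. A covering induces
a bisimulation between the two gadget games, so they have the same winner.

\begin{theorem}[Reduction]\label{thm:reduction}
The following hold for every architecture.
\begin{enumerate}
\item A profile of finite-state strategies wins almost surely if and only if its
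support trees are winning.
\item If $\D$ is B\"uchi and a profile of arbitrary machines wins almost surely,
then its support trees are winning.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since state updates are deterministic, each history determines a global
state. This map is a covering from the history arena to the arena of the finite
MDP of the profile. Apply Lemmas~\ref{lem:mdp} and~\ref{lem:gadget}.

(2) By the product property, the reachable states of the history arena are
exactly the possible histories. If the trees are not winning, then by
Lemma~\ref{lem:gadget} a trap is reachable, and all its states have priority~1.
The environment enters it with positive probability and then plays staying
actions. Priority~0 is never seen again, so the profile does not win almost
surely.
\end{proof}

\section{Solving Synthesis for Hierarchical Architectures}\label{sec:decide}

We first show that each process may be assumed to read its whole closed view. We
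then search for winning support trees with tree automata.

\subsection{Closed views}

\begin{lemma}\label{lem:closure}
Suppose that finite-state strategies win almost surely when every process $p$ is
allowed to read $\wK_p$. Then finite-state strategies win almost surely in the
original architecture.
\end{lemma}

\begin{proof}
Fix $p$, and let $r$ write a variable of $\wK_p\setminus K_p$. This variable is
not a source, so $r$ is deterministic, and it is not in $H_p$, so $r$ reads no
variable of $H_p$. Hence no output of $r$ is in $H_p$ either, and
$K_r\cap H_p=\emptyset$. Induction along the definition of $H_p$ now gives
$H_p\subseteq H_r$, that is, $\wK_r\subseteq\wK_p$.

In the original architecture, let $p$ run its given strategy together with a
copy of the given strategy of every such $r$. In each round the copies supply
the values of $\wK_p\setminus K_p$, and $p$ sees the rest of $\wK_p$. This is
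enough to update its own strategy and all the copies. The copies are
deterministic, so by induction on the rounds they are in the same states as the
originals. The two profiles therefore induce the same distribution on plays
against every environment.
\end{proof}

\subsection{Alternating tree automata}

A \emph{$\Lambda$-labeled $X$-tree} is a map $t:X^*\to\Lambda$, with $X$ and
$\Lambda$ finite. An \emph{alternating parity tree automaton} assigns to each
state and label a positive Boolean formula over atoms $\langle q,x\rangle$,
where $q$ is a state and $x\in X$. In its acceptance game, one player resolves
the disjunctions and the other the conjunctions. An atom $\langle q,x\rangle$
moves the game to state $q$ at the child in direction $x$. The tree is accepted
if the first player can enforce the parity condition on the states. The
automaton is \emph{nondeterministic} if each formula is a disjunction of
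conjunctions with one atom per direction. We use three standard facts.

\begin{description}
\item[Simulation~\cite{MS95}.] An alternating automaton with $n$ states and $d$
priorities has an equivalent nondeterministic automaton with $2^{O(nd\log nd)}$
states and $O(nd)$ priorities. It is computable in time exponential in $n$, $d$
and $|X|$, and polynomial in the size of the transition table.

\item[Narrowing~\cite{KV01}.] Given $g:X\to X'$, the \emph{lifting} of an
$X'$-tree $t'$ is the $X$-tree $u\mapsto t'(g(u))$, with $g$ applied letter by
letter. Replacing every atom $\langle q,x\rangle$ by $\langle q,g(x)\rangle$
gives an alternating automaton that accepts $t'$ if and only if the original
automaton accepts its lifting.

\item[Projection~\cite{EJ91,KV01}.] Let $\N$ be a nondeterministic automaton
with $n$ states and $d$ priorities, with labels in $\Lambda\times\Lambda'$.
Guessing the first component gives an automaton with the same states and
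priorities that accepts $t'$ if and only if $\N$ accepts $(t,t')$ for some $t$.
If such a $t'$ is generated by a Moore machine with $m$ states, then positional
determinacy provides a $t$ generated by a machine with at most $mn$ states.
Emptiness of $\N$ is decidable in time polynomial in $n^d$ and in the size of
the transition table.
\end{description}

\subsection{Solution of the synthesis problem}

\begin{theorem}\label{thm:decide}
For a hierarchical architecture with $k$ distinct closed views, the synthesis
problem is in $k$-EXPTIME, and every positive instance has a solution of
$k$-fold exponential size. For B\"uchi specifications, if any profile of
machines wins almost surely, then a profile of finite-state strategies does.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:closure} we may assume that $K_p=\wK_p$ for all $p$. Let
$W_1\supsetneq\dots\supsetneq W_k$ be the distinct views, and put
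$X_i=\Sigma_{W_i}$. Let $\Lambda_i$ be the set of tuples that give an admissible
support to every process with view $W_i$. The support trees of these processes
together form a $\Lambda_i$-labeled $X_i$-tree $t_i$. For $j\ge i$ we regard
$t_j$ as an $X_i$-tree, by lifting along the restriction map $X_i\to X_j$.

\head{The gadget as an automaton}
We define an automaton $\B_1$ on $X_1$-trees with labels in
$\Lambda_1\times\dots\times\Lambda_k$. Its states are the pairs
$(q,\ell)\in Q\times\{0,\dots,d\}$, the priority of $(q,\ell)$ is $\ell$, and
the initial state is $(q_0,0)$. A label $\lambda$ gives a support to every
process. Let $S(\lambda,e)$ be the set of valuations in $\Sigma$ that agree with
$e$ on $O_\env$ and respect all these supports. The formula for a state
$(q,\cdot)$ and a label $\lambda$ is
\[
\bigwedge_{e}\ \ \bigwedge_{\substack{b\text{ even}\\ 0\le b\le c(q)+1}}\ \
\bigvee_{\substack{\ell\in\{b-1,b\}\\ 0\le\ell\le c(q)}}\varphi_{e,\ell},
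\qquad
\varphi_{e,\ell}=
\begin{cases}
\bigwedge_{a\in S(\lambda,e)}\big\langle(\delta(q,a),\ell),\,a|W_1\big\rangle
&\text{if $\ell$ is even,}\\[1ex]
\bigvee_{a\in S(\lambda,e)}\big\langle(\delta(q,a),\ell),\,a|W_1\big\rangle
&\text{if $\ell$ is odd.}
\end{cases}
\]
The acceptance game of $\B_1$ on $(t_1,\dots,t_k)$ is the gadget game of an
arena with states in $X_1^*\times Q$. The map sending $h$ to the pair of $h|W_1$
and the state of $\D$ after $h$ is a covering from the history arena to this
arena. So $\B_1$ accepts $(t_1,\dots,t_k)$ if and only if these trees are
winning.

\head{Eliminating the levels}
Given $\B_i$, which reads $X_i$-trees with labels in
$\Lambda_i\times\dots\times\Lambda_k$, let $\N_i$ be an equivalent
nondeterministic automaton. If $i<k$, project away $\Lambda_i$ from $\N_i$ and
narrow along $X_i\to X_{i+1}$ to obtain $\B_{i+1}$. By induction, $\B_i$ accepts
$(t_i,\dots,t_k)$ if and only if there exist $t_1,\dots,t_{i-1}$ such that
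$(t_1,\dots,t_k)$ is winning. Hence winning support trees exist if and only if
$\N_k$ is nonempty.

In that case $\N_k$ accepts a regular tree $t_k$. Liftings of regular trees are
regular, so the projection fact successively provides regular trees
$t_{k-1},\dots,t_1$ that complete it to a winning tuple. By
Theorem~\ref{thm:reduction}(1), the associated finite-state strategies win
almost surely. Conversely, by Theorem~\ref{thm:reduction}, winning support trees
exist if some profile of finite-state strategies wins almost surely, or if $\D$
is B\"uchi and any profile does.

\head{Complexity}
The automaton $\B_1$ has polynomially many states, exponentially many labels,
and formulas of polynomial size. Thus $\N_i$ has $i$-fold exponential size and
$(i-1)$-fold exponentially many priorities. Emptiness of $\N_k$ is decidable in
$k$-fold exponential time. The trees obtained above have generators whose size
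is at most the product of the numbers of states of $\N_1,\dots,\N_k$. The
simulation of Lemma~\ref{lem:closure} increases this size only polynomially,
since the architecture is fixed.
\end{proof}

No elementary bound holds for all $k$ at once, since deterministic pipelines are
a special case~\cite{PR90}.

\section{Undecidability for All Other Architectures}\label{sec:undecide}

Fix two processes $p$ and $q$ with incomparable closed views. We first describe
rules under which $p$ and $q$ answer questions about a Turing machine. The rules
are hard to obey only if all questions can actually be asked. We then give two
ways to force the randomized processes to ask them.

\subsection{The rules}

\noindent{\em Bounded machines.}
Let $T$ be a deterministic Turing machine that starts on a blank one-way
infinite tape and never moves off its left end. Call $T$ \emph{bounded} if it
visits finitely many cells. Boundedness is undecidable, since a machine can
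simulate another one while counting its steps on the tape. We write
configurations on $n$ cells as words in $\Gamma^n$, and $\alpha\vdash\beta$
means that $\beta$ is the successor of $\alpha$ and has the same length. A
configuration is \emph{full} if the head is on its last cell. Thus $T$ is
bounded if and only if, for some $n$, no full configuration is reachable from
the initial configuration of length $n$.

\head{Channels}
Take a variable in $\wK_p\cap H_q$. By the definition of $H_q$, it is the last
of a sequence of distinct variables $x_0,x_1,\dots$ in $H_q$, where $x_0$ is a
source and each later $x_i$ is written by a deterministic process that reads
$x_{i-1}$. Some $x_i$ lies in $K_p$, since otherwise all of them would lie in
$H_p$. Cutting at the first one, we get a \emph{channel} $x_0,\dots,x_s$ of which
$q$ sees no variable and $p$ sees only $x_s$. Symmetrically, there is a channel
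$y_0,\dots,y_t$ of which $p$ sees no variable and $q$ sees only $y_t$. The
channels may overlap, and $p$ or $q$ may be the writer of its own source.

\head{Tracks}
The domain of each variable is the product of the domains of its \emph{tracks},
and is a singleton if there are none. Each $x_i$ has an $\alpha$-track and each
$y_j$ has a $\beta$-track, both with domain $\Gamma$. One output of $p$ and one
output of $q$ have an \emph{answer track} with domain $\{\go,0,1\}$. One
environment variable $z$ has a \emph{test track} with domain
$\Gamma^2\cup\{\none\}$. The \emph{default} values of these tracks are a fixed
letter of $\Gamma$, $\go$ and $\none$, respectively.

\head{Steps and sessions}
Time is divided into \emph{steps} of $m=\max(s,t)+2$ rounds, numbered
$0,\dots,m-1$. The two \emph{letters} of a step are the values, in round~0, of
the $\alpha$-track of $x_0$ and the $\beta$-track of $y_0$. Steps are grouped
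into \emph{sessions}. The processes must obey four rules.
\begin{enumerate}
\item[(R1)] In round $i$, for $1\le i\le s$, the $\alpha$-track of $x_i$ carries
the first letter of the step. In round $j$, for $1\le j\le t$, the $\beta$-track
of $y_j$ carries the second letter.
\item[(R2)] In round $m-1$, on their answer tracks, $p$ and $q$ either both write
$\go$ or both write a bit. In the second case the session ends, and the next
step starts a new one.
\item[(R3)] Suppose a session ends, its letters spell $\alpha,\beta\in\Gamma^n$,
and $p$ and $q$ write the bits $a$ and $b$. If $\alpha=\beta$ then $a=b$. If
$\alpha\vdash\beta$ then $a\le b$. If $\alpha$ is initial then $a=1$. If $\alpha$
is full then $a=0$.
\item[(R4)] Apart from the letters and the values mentioned above, the processes
write only default values.
\end{enumerate}
A finite automaton computable from $T$ detects the first violation of a rule.
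The environment is not bound by any rule. If it writes a pair on the test track
in round~0, we call this pair a \emph{test}. The test is \emph{met} if each
letter of the step that is written by a process equals the corresponding
component of the pair.

\begin{lemma}\label{lem:honest}
If $T$ is bounded, then for some $n$ there is a profile of finite-state
strategies that never violates a rule, ends every session after $n$ steps, and
meets each test with probability at least $|\Gamma|^{-2}$, whatever the past.
\end{lemma}

\begin{proof}
Choose $n$ such that $T$ never visits cell $n$. A process that writes $x_0$ or
$y_0$ is randomized, and it draws its letters uniformly and independently. The
writers of the other channel variables copy the letters. Each of $p$ and $q$
stores the word that it receives. After $n$ steps it answers~1 if this word is
reachable from the initial configuration of length $n$, and~0 otherwise. A test
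is chosen simultaneously with the letters, which gives the bound.
\end{proof}

For $\alpha,\beta\in\Gamma^n$, let $h(\alpha,\beta)$ be the first $nm-1$ rounds
of a session of $n$ steps that obeys the rules and has letters $\alpha,\beta$.
In it the environment writes default values, except for the letters that it owns.
If no process reads $z$, we also allow the test track to carry the tests
$(\alpha_i,\beta_i)$. In both cases, the view of $p$ of $h(\alpha,\beta)$ does
not depend on $\beta$, and the view of $q$ does not depend on $\alpha$. An
\emph{extension} of $h(\alpha,\beta)$ adds one round in which the environment
writes default values.

\begin{lemma}\label{lem:quiz}
Consider any profile, a global state $g$ at the start of a session, and $n\ge1$.
Suppose that, from~$g$,
\begin{enumerate}
\item[(a)] $h(\alpha,\beta)$ is possible for all $\alpha,\beta\in\Gamma^n$;
\item[(b)] no possible extension of these histories violates a rule; and
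\item[(c)] some possible extension ends the session.
\end{enumerate}
Then $T$ is bounded.
\end{lemma}

\begin{proof}
Let $F_p(\alpha)$ be the nonempty set of answers that the machine of $p$, started
as in $g$, can write after its view of $h(\alpha,\beta)$. It does not depend on
$\beta$. Define $F_q(\beta)$ symmetrically. By (a) and the product property,
every pair in $F_p(\alpha)\times F_q(\beta)$ occurs in a possible extension of
$h(\alpha,\beta)$. By (b), all these pairs obey (R2) and (R3).

By (c), some $F_p(\alpha)$ contains a bit. Then (R2) shows that no $F_q(\beta)$
contains $\go$, and in turn that no $F_p(\alpha)$ does. Rule (R3) for
$\alpha=\beta$ gives $F_p(\alpha)=F_q(\alpha)=\{f(\alpha)\}$ for a function
$f:\Gamma^n\to\{0,1\}$. By the rest of (R3), the set $f^{-1}(1)$ contains the
initial configuration, is closed under $\vdash$, and contains no full
configuration.
\end{proof}

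\subsection{Forcing randomization with a parity condition}

The automaton $\D_T$ gives priority~1 to every round from the first violation of
a rule onwards. Before that, a round has priority
\[
0\text{ if it has a test that is met},\qquad
1\text{ if it has a test that is not met},
\]
\[
2\text{ if it ends a session},\qquad 3\text{ otherwise}.
\]
Tests occur in round~0 and sessions end in round $m-1\ge1$, so these cases do
not overlap. A test is a bet that a certain pair of letters is unavailable. It
costs the environment nothing exactly when the bet is certain.

\begin{lemma}\label{lem:parity}
If $T$ is bounded, then a profile of finite-state strategies wins almost surely
for $\D_T$. If a profile of finite machines, possibly with internal coins,
satisfies $\D_T$ with positive probability against every environment, then $T$
is bounded.
\end{lemma}

\begin{proof}
For the first claim, take the profile of Lemma~\ref{lem:honest}. Almost surely,
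either there are finitely many tests or infinitely many tests are met. The least
priority seen infinitely often is then 2 or~0.

For the second claim, consider the finite MDP of the profile.

\head{An almost-sure winning state}
Suppose that a trap is reachable from every reachable global state. Then the
environment can play uniformly at random until it enters a trap, and play
staying actions uniformly from then on. This violates $\D_T$ almost surely,
contrary to the assumption. So no trap is reachable from some reachable state
$g_0$. By Lemma~\ref{lem:mdp}, from every state reachable from $g_0$, the
specification holds almost surely against every environment. In particular, no
rule has been violated at $g_0$, and none can be violated later.

\head{All letters become available}
Call a global state at the start of a step \emph{defective} if some test is met
there with probability~0. The \emph{quiet} environment draws the letters that it
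owns uniformly and otherwise writes default values, so it never makes a test.

Suppose that, from every state reachable from $g_0$, a defective state is
reached with positive probability against the quiet environment. Let the
environment play quietly except at defective states, where it makes a test that
cannot be met. Since the MDP is finite, it makes infinitely many tests almost
surely. Then priority~1 occurs infinitely often and priority~0 never does, a
contradiction. Hence there is a state $g_1$, reachable from $g_0$, from which
the quiet environment never reaches a defective state.

\head{Applying Lemma~\ref{lem:quiz}}
From $g_1$, against the quiet environment, only priorities 2 and~3 occur. So
infinitely many sessions end, almost surely. Let $g$ be a state at the start of
a session that is reached in this way. Let $n$ be the least number of steps of a
session that has positive probability from $g$ against the quiet environment. In
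each of the first $n$ steps, every pair of letters has positive probability,
because no state is defective. All other values before the last round of step
$n$ are fixed by the rules, because no session ends earlier. This gives
condition~(a). Condition~(b) holds because no rule can be violated, and (c)
holds by the choice of $n$.
\end{proof}

Theorem~\ref{thm:decide} and Lemma~\ref{lem:parity} give the classification.

\begin{theorem}[Classification]\label{thm:main}
The synthesis problem of an architecture is decidable if and only if the
architecture is hierarchical. With $k$ distinct closed views it is in
$k$-EXPTIME. For every other architecture it is undecidable with four
priorities, and it remains so if finite machines with internal coins are allowed.
\end{theorem}

In a \emph{pipeline}, the environment writes $v_0$, and process $p_i$ reads
$v_{i-1}$ and writes $v_i$, for $1\le i\le n$.

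\begin{corollary}
The synthesis problem of a pipeline is decidable if and only if $p_2,\dots,p_n$
are deterministic. If each $p_i$ also reads $v_{i+1},\dots,v_n$, then it is
decidable whichever processes are randomized.
\end{corollary}

\begin{proof}
If $p_j$ is randomized and $j\ge2$, then $v_j$ is seen by $p_j$ and hidden from
$p_1$, while $v_0$ is seen by $p_1$ and hidden from $p_j$. In the two cases
claimed to be decidable, the closed view of $p_i$ is $\{v_{i-1},\dots,v_n\}$.
\end{proof}

\subsection{Forcing randomization with a reachability condition}

If the tests can be concealed from the processes, a reachability condition is
enough, and the bound on memory is not needed.

\begin{theorem}\label{thm:reach}
Consider an architecture with an environment variable that no process reads. For
reachability specifications, and also for B\"uchi specifications, the existence
of an almost-sure winning profile is decidable if and only if the architecture
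is hierarchical. This holds for finite-state strategies, for finite machines
with internal coins, and for arbitrary machines.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:decide} gives decidability for all three classes. For
undecidability, let $z$ be the unread variable. A session \emph{succeeds} if it
ends, no rule is violated, and all its tests are met. The automaton enters a
rejecting sink at the first violation of a rule, or an accepting sink at the end
of the first successful session, whichever comes first. If $T$ is bounded, then
under the profile of Lemma~\ref{lem:honest} each session succeeds with
probability at least $|\Gamma|^{-2n}$, whatever the past. That profile wins
almost surely.

Conversely, suppose that a profile of arbitrary machines wins almost surely. For
$w\in(\Gamma^2)^\omega$, the environment \emph{plays $w$} in a session if in step
$i$ it makes the test $w_i$, takes the letters that it owns from $w_i$, and
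otherwise writes default values. Consider the reachable global states at the
start of a session in which the automaton is in neither sink. If each of them
had a sequence $w$ under which the session succeeds with probability~0, the
environment could avoid the accepting sink almost surely. So there is such a
state $g$ from which, for every $w$, the session succeeds with positive
probability.

Let $n$ be the least number of steps of such a successful session, over all $w$.
Given $\alpha,\beta\in\Gamma^n$, extend the sequence of pairs
$(\alpha_i,\beta_i)$ to an infinite $w$. A successful session for $w$ has at
least $n$ steps, so it begins with $h(\alpha,\beta)$. This is condition~(a) of
Lemma~\ref{lem:quiz}. Condition~(b) holds because the rejecting sink is not
reachable, and (c) holds by the choice of $n$. Hence $T$ is bounded.
\end{proof}

\begin{remark}[Positive winning]
The classification of Theorem~\ref{thm:main} also holds if the finite-state
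strategies need only satisfy $\D$ with positive probability against every
environment. Undecidability is part of Lemma~\ref{lem:parity}. For decidability
we use the theorem of~\cite{CJH03}: in a finite turn-based stochastic parity
game, a player wins almost surely if and only if she wins the game in which
every random move is replaced by the gadget, with her opponent bidding. Apply it
to the environment and the complementary parity condition. Player~2 still
chooses the action, and the two players exchange their other roles. This gives
an automaton $\B_1$ of the same size, which accepts a tuple of regular support
trees if and only if the associated strategies win with positive probability.
The elimination of levels is unchanged, and it returns regular trees.
\end{remark}

\begin{remark}[Temporal logic]
The classification also holds for LTL specifications. These translate to
deterministic parity automata of doubly exponential size, so the decidable cases
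are in $(k+2)$-EXPTIME. For undecidability, add a track on which $p$ must write
the number of the current round within its step. This track does not depend on
$\alpha$ or $\beta$, so the proofs are unaffected. The rules and the priorities
of $\D_T$ are then first-order definable, and Kamp's theorem~\cite{Kamp68}
effectively yields an equivalent LTL formula.
\end{remark}

\end{document}
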